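\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\boxi}{\ensuremath{\mathrm{box}}}

\begin{document}

\title{Boxicity of Leaf Powers with Given Clique Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The boxicity of a graph is the least dimension in which it can be represented
by intersections of axis-parallel boxes. A $k$-leaf power is obtained from a
tree by joining the pairs of leaves that are within distance $k$. Chandran,
Francis and Mathew proved that the maximum boxicity of a $k$-leaf power is
$k-1$. We determine, up to an absolute constant factor and for all
$k,\omega\geq2$, the maximum boxicity of a $k$-leaf power with clique number at
most $\omega$. It is
$\Theta(\min\{k,\ \omega/\log\omega,\ (g/\log g)\log\omega\})$, where
$g=\log(4+k/\log\omega)$. Thus the bound $k-1$ has the right order only when the
clique number is at least exponential in $k$. It also follows that the maximum
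boxicity of a leaf power with clique number $\omega$ is
$\Theta(\omega/\log\omega)$, whereas for chordal graphs it is $\Theta(\omega)$.
\end{abstract}

\section{Introduction}
A \emph{$d$-box} is a product of $d$ closed real intervals. The \emph{boxicity}
$\boxi(G)$ of a graph $G$ is the smallest $d$ for which the vertices can be
assigned $d$-boxes that intersect precisely when the vertices are adjacent.
This parameter is due to Roberts~\cite{Roberts}.

Chandran and Sivadasan~\cite{CS} proved that boxicity exceeds treewidth by at
most 2. Hence a chordal graph with clique number $\omega$ has boxicity at most
$\omega+1$. They noted that the split graphs of Cozzens and Roberts~\cite{CR}
attain this bound up to a factor of 2. Recently, Majumder and Mathew~\cite{MM}
obtained the bound $O(d\log\Delta)$ for graphs of degeneracy $d$ and maximum
degree $\Delta$. For chordal graphs $d=\omega-1$, so this gives no improvement.

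\subsection{Leaf powers}
Given a tree, form a graph on its leaves by joining any two whose distance is
at most $k$. Such a graph is a \emph{$k$-leaf power}, and the tree is its
\emph{$k$-leaf root}~\cite{NRT}. A \emph{leaf power} is a $k$-leaf power for
some $k$. Leaf powers are the intersection graphs of balls in
trees~\cite{BHTV,BHMW}, and so they are chordal. The least possible $k$ can be
exponential in the number $n$ of vertices~\cite{Hogemo}.

Chandran, Francis and Mathew~\cite{CFM} showed that $k$-leaf powers have
boxicity at most $k-1$. Their examples attaining this bound have clique number
$2^{\Theta(k\log k)}$. Leaf powers also have boxicity $O(\log n)$, because a
tree with $n$ leaves embeds isometrically in
$\ell_\infty^{O(\log n)}$~\cite{LLR}; see~\cite{Chalmers} for recent work on
such embeddings. As far as we know, $\min\{k-1,\omega+1\}$ is the best
published bound in terms of $k$ and $\omega$.

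\subsection{Our results}
Let $\beta(k,\omega)$ be the maximum boxicity of a $k$-leaf power with clique
number at most $\omega$. We prove (Theorem~\ref{main}) that for all
$k,\omega\geq2$,
$$\beta(k,\omega)=\Theta\left(\min\left\{k,\ \frac{\omega}{\log\omega},\
\frac{g}{\log g}\log\omega\right\}\right),
\qquad g=\log\left(4+\frac{k}{\log\omega}\right).$$
The implied constants are absolute, and we do not try to optimize them. The
first of the three upper bounds is the theorem of~\cite{CFM}. The other two,
and the matching lower bound, are proved here. For example,
$\beta(k,k)=\Theta(\log^2k/\log\log k)$, where the earlier bound was $k-1$.
With no restriction on $k$, the maximum is $\Theta(\omega/\log\omega)$.

\section{Definitions and notations}
Graphs are finite and simple, and logarithms are to the base 2. We write
$L=\log\omega$ and $g=\log(4+k/L)$. We use Dilworth's theorem, that a poset with
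no antichain of size greater than $w$ can be partitioned into at most $w$
chains, and the following results.

\begin{lemma}[Roberts~\cite{Roberts}]\label{roberts}
If $E(G)$ is the intersection of the edge sets of $d$ interval graphs on
$V(G)$, then $\boxi(G)\leq d$.
\end{lemma}

\begin{lemma}[Chandran, Francis and Mathew~\cite{CFM}]\label{cfm}
For $k\geq2$, every $k$-leaf power has boxicity at most $k-1$.
\end{lemma}

Let $G$ be a $k$-leaf power with at least two vertices and clique number at
most $\omega$. Subdivide every edge of a $k$-leaf root once, attach a path of
length $k$ at a subdivision node, and root the tree at the far end of this
path. By inserting edges of length 0, arrange that each node has at most two
children. Call the result $T$. We speak of \emph{nodes} of $T$ and
\emph{vertices} of $G$; the vertices are the childless nodes.

We write $d(x,y)$ for distance in $T$, $|x|$ for the distance from the root,
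and $x\wedge y$ for the lowest common ancestor. We write $x\preceq y$ if $x$ is
an ancestor of $y$, and $x\prec y$ if also $x\neq y$. The subtree of
descendants of $x$ is $T_x$. Note that
\begin{equation}\label{dist}
d(x,y)=|x|+|y|-2|x\wedge y|.
\end{equation}

The \emph{ball} of a vertex $v$ is $B(v)=\{y: d(v,y)\leq k\}$. Two vertices are
adjacent exactly when their balls meet, so each node is in at most $\omega$
balls. The \emph{spine} $P(v)$ is the path of ancestors of $v$ in $B(v)$,
traversed downwards, and $t(v)$ is its first node. Thus $|t(v)|=|v|-k$ and
$B(v)\subseteq T_{t(v)}$.

An \emph{age order} lists the vertices by non-decreasing $|v|$. Earlier
vertices are \emph{older} and later ones are \emph{younger}. If $u$ is older
than $v$ and $t(u),t(v)$ have a common descendant, then $t(u)\preceq t(v)$.

A \emph{task} is a pair $(u,x)$, where $u$ is a vertex and $x$ is a node outside
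$B(u)$ whose parent is in $B(u)$. Then $d(u,x)=k+1$. The \emph{fork} of the task
is the node $h=u\wedge x$ of $P(u)$, and its \emph{delay} is $|h|-|t(u)|$. The
task \emph{spans} the nodes $y$ with $h\preceq y\prec x$, all of which lie in
$B(u)$.

\section{Boxicity and clique number of leaf powers}
\subsection{Construction of the interval graphs}
A \emph{switching} consists of an age order and a node $\gamma(v)\in P(v)$ for
every vertex $v$. We say that $v$ is \emph{off} if $\gamma(v)=v$, and otherwise
that it is \emph{switched on} at $\gamma(v)$. A vertex $w$ \emph{blocks} the
task $(u,x)$ if
$$w\mbox{ is younger than }u,\qquad x\in B(w),\qquad
d(w,\gamma(w))\geq d(u,\gamma(w)).$$
The switching \emph{serves} $(u,x)$ if $\gamma(u)\preceq x$ and no vertex blocks
$(u,x)$.

If $w$ blocks a task $(u,x)$ with fork $h$, then
\begin{equation}\label{block}
h\prec w\wedge x\qquad\mbox{and}\qquad\gamma(w)\prec w\wedge x.
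\end{equation}
The first relation follows from (\ref{dist}), since $|w|\geq|u|$ and
$d(w,x)<d(u,x)$. It implies that $w$ is strictly closer than $u$ to every node
on the path from $w\wedge x$ to $w$, which gives the second. In particular, a
vertex that is off blocks nothing.

\begin{lemma}\label{switch}
If $D$ switchings together serve all tasks, then $\boxi(G)\leq D+1$.
\end{lemma}
\begin{proof}
Fix a switching. Write $v<_yw$ if $d(v,y)<d(w,y)$, or if these distances are
equal and $v$ is older. By the triangle inequality, $v<_yw$ remains true when
$y$ is moved away from $w$.

Build a list $\pi$ by inserting the vertices from oldest to youngest. Insert $w$
immediately before the first $v$ in the list with $v<_{\gamma(w)}w$, or at the
end if there is no such $v$. Suppose the switching serves $(u,x)$, with fork
$h$, and put
$$Z=\{w: w<_xu\mbox{ or }x\preceq t(w)\}.$$
This set contains every vertex whose ball meets $T_x$. We show by induction
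along the age order that $u$ precedes every $w\in Z$ in $\pi$.

Suppose $w$ is older than $u$. Then $|t(w)|<|x|$, so $w<_xu$. We have $w<_hu$:
by age if $w\in T_h$, and otherwise because the paths from $w$ and $u$ to $x$
both pass through $h$. Since $\gamma(u)\preceq h$, we get $w<_{\gamma(u)}u$.
So $u$ was inserted before $w$.

Suppose $w$ is younger than $u$. We may assume that it was inserted immediately
before some $v$ with $v<_{\gamma(w)}w$, and it suffices to show that $v\in Z$.
If $x\preceq t(w)$, then $\gamma(w)\in B(v)\cap T_x$ and we are done. Otherwise
$w<_xu$, so $x\in B(w)$. As $w$ does not block the task, $w<_{\gamma(w)}u$. Let
$o=\gamma(w)\wedge x$. Then $w<_ou$. Indeed, either $o=\gamma(w)$, or
$o=w\wedge x$ and $u<_ow$ would imply $u<_xw$. Moving from $\gamma(w)$ up to $o$
gives $v<_ow$, and hence $v<_ou$. Since $w$ is younger than $u$ and $w<_ou$, we
have $u\notin T_o$. So the move from $o$ to $x$ is away from $u$, and $v<_xu$.
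This completes the induction.

Let $\pi(v)$ be the position of $v$ in the list, and let $N[v]$ be its closed
neighbourhood. The intervals $[\min_{w\in N[v]}\pi(w),\ \pi(v)]$ define an
interval supergraph of $G$. Take this graph for each switching. Take one more
in which $v$ gets the interval occupied by $T_{t(v)}$ in a depth-first ordering
of $T$. This last supergraph separates $u$ and $v$ whenever $t(u)$ and $t(v)$
are incomparable.

Now let $u,v$ be non-adjacent with $t(u)\preceq t(v)$, and let $x$ be the first
node outside $B(u)$ on the path from $t(u)$ to $t(v)$. The ball of every member
of $N[v]$ meets $T_x$. So a switching that serves $(u,x)$ puts the interval of
$u$ strictly to the left of that of $v$. Lemma~\ref{roberts} finishes the proof.
\qed
\end{proof}

The next lemma is a version of the depth-first argument of~\cite{CFM}.

\begin{lemma}\label{small}
The tasks of any given delay $a$ can be served by two switchings.
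\end{lemma}
\begin{proof}
Let $\gamma(v)$ be the first node of $P(v)$ at distance $a$ from $t(v)$. Break
ties in age by a depth-first order in one switching, and by its reverse in the
other. Let $(u,x)$ have delay $a$ and fork $h$, and let $c$ be the child of $h$
towards $x$. Then $\gamma(u)\preceq h$. In one of the switchings, every
$w\in T_c$ that is younger than $u$ has $|w|>|u|$. For such $w$ we have
$|\gamma(w)|>|h|$, so $d(u,\gamma(w))>k-a=d(w,\gamma(w))$. By (\ref{block}), no
vertex blocks the task.
\qed
\end{proof}

From now on, all switchings use one fixed age order.

\subsection{An upper bound in terms of $k$ and $\omega$}
Let $p\geq2$ be an integer, and let $\lambda$ be the least integer with
$p^\lambda\geq2\omega+1$. The following lemma uses a standard partition of a
tree into parts with two boundary nodes (compare~\cite{Fred}). The edge sets
play the role of the coordinates in~\cite{LLR}.

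\begin{lemma}\label{tree}
Let $C$ be a rooted tree with at most $\omega$ leaves and at most two children
per node. There is a family of $O(p\lambda)$ edge sets, and for each leaf $z$ a
subfamily $\mathcal F(z)$ of size $O(\lambda)$, with the following property. For
every leaf $z'\neq z$, some set in $\mathcal F(z)$ contains all edges between
$z\wedge z'$ and $z'$, and no edge between $z\wedge z'$ and $z$.
\end{lemma}
\begin{proof}
Suppressing nodes with one child, we may assume that there are fewer than
$2\omega$ edges. A \emph{piece} is a connected set of edges. We split a piece
$\Pi$ with $N$ edges as follows. Repeatedly select a lowest node with at least
$N/p$ remaining edges of $\Pi$ below it, and discard those edges. Also select
the top of $\Pi$ and all lowest common ancestors of selected nodes. At most $2p$
nodes are selected. Cutting the original piece at these nodes gives at most
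$4p$ subpieces, each with at most $\lceil N/p\rceil$ edges. Each subpiece
contains at most one selected node besides its top, which we call its
\emph{bottom}. Starting from $C$, we reach single edges after $\lambda$ rounds
of splitting.

For a subpiece $\Pi'$ of $\Pi$, let $F_1(\Pi')$ consist of the edges of $\Pi$
that are neither in $\Pi'$ nor on the path between the tops of $\Pi$ and $\Pi'$.
Let $F_2(\Pi')$ consist of the path from the top to the bottom of $\Pi'$ and all
edges of $\Pi$ below that bottom; it is empty if there is no bottom. Number the
subpieces of each piece from 1 to at most $4p$. For each round, number and
$i\in\{1,2\}$, put in the family the union of the sets $F_i(\Pi')$ over the
subpieces of that round with that number. Let $\mathcal F(z)$ consist of the at
most $2\lambda$ sets that arise from subpieces containing the edge at $z$.

Consider the round in which the edges at $z$ and $z'$ are separated. The path
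from $z$ to $z'$ lies in one piece $\Pi$ and starts in a subpiece $\Pi'$. If it
leaves $\Pi'$ at the top, the set arising from $F_1(\Pi')$ is as required. If it
leaves at the bottom, the set arising from $F_2(\Pi')$ is.
\qed
\end{proof}

We partition the nodes of $T$ into \emph{clusters}. The cluster with root $c$
consists of $c$ and all descendants of $c$ that lie on spines through $c$. A
\emph{gate} of a cluster is a node outside it whose parent is inside it. The
first cluster starts at the root of $T$, and each gate is the root of a
\emph{child} cluster. A cluster is a tree with at most $\omega$ leaves. A spine
that passes through the root of a cluster never leaves that cluster. Hence
\emph{each spine lies in one cluster, or in a cluster and one of its children}.

\begin{lemma}\label{pattern}
Each cluster $C$ has a set of $O(p\lambda)$ switchings, called its patterns,
which switch vertices on only at nodes of $C$ and which serve all tasks with
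fork in $C$. Moreover, for each gate $e$ of $C$, a set $N(e)$ of $O(\lambda)$
patterns serves all such tasks $(u,x)$ with $e\preceq x$.
\end{lemma}
\begin{proof}
We may assume that $C$ contains a fork. Only vertices whose spines meet $C$ will
be switched on. If such a spine passes through a gate of $C$, call this the gate
of the vertex. Draw an arc from a gate $e$ to another gate $e'$ if the parent
of $e$ is in the ball of a vertex with gate $e'$. All out-degrees are at most
$\omega$, so the gates have a proper colouring with $2\omega+1$ colours. Write
each colour with $\lambda$ digits in base $p$. There are three kinds of patterns,
and in each the vertices not mentioned are off.
\begin{enumerate}
\item For each position $i$ and digit $\delta$: every vertex that has a gate
whose $i$-th digit is not $\delta$ is switched on at the parent of its gate.
\item For each $i$ and $\delta$: every vertex is switched on at the first node
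of its spine in $C$, unless it has a gate with $i$-th digit $\delta$.
\item For each set $F$ given by Lemma~\ref{tree}: if the last edge of $P(w)$ in
$C$ exists and is in $F$, then $w$ is switched on at the start of the longest
final segment of $P(w)\cap C$ whose edges are all in $F$.
\end{enumerate}
Let $N(e)$ contain the patterns of the first two kinds in which $\delta$ is the
$i$-th digit of $e$. Let it also contain the patterns given by $\mathcal F(z)$,
for one leaf $z$ of $C$ below the parent of $e$.

Let $(u,x)$ have fork $h\in C$, and let $e$ be the gate with $e\preceq x$, if
there is one. If $e$ exists and $u$ has a gate, then these two gates are
distinct and joined by an arc, so their colours differ in some position $i$.
Let $\delta$ be the $i$-th digit of $e$. If $e$ exists and $u$ has no gate, do
the same with $i=1$. If only the gate of $u$ exists, take $i=1$ and any $\delta$
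other than its first digit.

\emph{Case 1: the child of $h$ towards $u$ is a gate.} Use pattern
$(i,\delta)$ of the first kind, so that $\gamma(u)=h$. By (\ref{block}), a
blocking vertex would have gate $e$. But such vertices are off.

\emph{Case 2: the child of $h$ towards $x$ is the gate $e$.} Use pattern
$(i,\delta)$ of the second kind, so that $\gamma(u)\preceq h$. Again, by
(\ref{block}), a blocking vertex would have gate $e$ and be off.

\emph{Case 3: both children of $h$ are in $C$.} Let $z$ be a leaf of $C$ below
the last ancestor of $x$ in $C$, namely the one chosen for $N(e)$ if $e$ exists.
Let $z'$ be a leaf of $C$ that descends from the last node of $P(u)$ in $C$.
Then $h=z\wedge z'$. Use the set $F\in\mathcal F(z)$ provided for $z'$, so that
$\gamma(u)\preceq h$. If $w$ blocks the task, then by (\ref{block}) the edge of
$P(w)$ that follows the lower of $h$ and $\gamma(w)$ belongs to $F$ and lies
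between $h$ and $z$. This contradicts the choice of $F$.
\qed
\end{proof}

\begin{lemma}\label{reuse}
Let $\mathcal T$ be a set of tasks. Suppose that, for every node $y$, the tasks
of $\mathcal T$ spanning $y$ have their forks in at most $M$ clusters. Then
$O((p+M)\lambda)$ switchings serve $\mathcal T$.
\end{lemma}
\begin{proof}
Process the clusters from the top down, giving distinct indices to the patterns
of each cluster. For a cluster with root $c$, avoid all indices of its parent.
Also avoid the indices of $N(e)$ whenever $e\preceq c$ is a gate of a cluster
containing the fork of a task of $\mathcal T$ that spans $c$. A total of
$O((p+M)\lambda)$ indices suffices. Combine all patterns of index $j$ into one
switching. This is possible because at most one of them switches on any given
vertex.

Let $(u,x)\in\mathcal T$ have its fork in $C$, and let $j$ be the index of the
pattern that Lemma~\ref{pattern} provides for it. If $w$ blocks the task in the
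$j$-th switching, then $t(u)\preceq t(w)\preceq\gamma(w)\prec x$. So
$\gamma(w)$ lies in $C$, in the parent of $C$, or in a cluster below $C$ whose
root is spanned by the task. Among these clusters only $C$ uses the index $j$,
and its pattern has no blocking vertex. Hence the task is served.
\qed
\end{proof}

\begin{theorem}\label{upk}
A $k$-leaf power with clique number at most $\omega$ has boxicity
$O(g+gL/\log g)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{small}, $O(L)$ switchings serve the tasks of delay less than $L$.
Consider the other tasks that span a node $y$. For such a task $(u,x)$ with fork
$h$, the relation $y\in B(u)$ gives $|y|-|h|\leq|h|-|t(u)|$. Therefore
$$L\leq|y|-|t(u)|\leq2k\qquad\mbox{and}\qquad
|y|-|h|\leq\tfrac12(|y|-|t(u)|).$$
If another such task $(u',x')$ has its fork at least two clusters lower, then
$h\prec t(u')$, so $|y|-|t(u')|\leq\frac12(|y|-|t(u)|)$. Thus
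Lemma~\ref{reuse} applies with $M=O(g)$. Take $p=\lceil g\rceil$, so that
$\lambda=O(1+L/\log g)$, and use Lemma~\ref{switch}.
\qed
\end{proof}

\subsection{A game with registers}\label{gamesec}
The bound $O(\omega/\log\omega)$ comes from the following game. This subsection
does not refer to $G$ or $T$.

A player has a number of \emph{registers}. In each round she sets every register
to a value in $\mathbb R\cup\{\pm\infty\}$, and an opponent then names a new real
number. A number $w$ \emph{overtakes} $u$ if $w$ is named later and $w>u$. A
register \emph{keeps} $u$ if its value was less than $u$ in the round of $u$, and
at least $u$ in the round of every number that has overtaken $u$. In the game of
\emph{width} $m$, the $m$ largest numbers named so far are \emph{live}. The play
may be arbitrarily long, and every live number must always be kept by some
register. We will show that $O(m/\log m)$ registers suffice.

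A register is \emph{idle} if its value is $+\infty$. An idle register loses
nothing that it keeps. A \emph{server} is a group of registers running a
strategy for a smaller game. To run it \emph{with floor} $\tau$ is to replace
each value $\theta$ by $\max\{\theta,\tau\}$. The server then still keeps the
numbers above $\tau$ that its strategy keeps, and it loses no number that is at
most $\tau$.

We first deal with sets that are nearly decreasing, using random sets in the
manner of superimposed codes~\cite{KS}.

\begin{lemma}\label{light}
Let $m$ be large and $m^{1/6}\leq b\leq m^{1/5}$. In the game of width $m$ there
is a strategy with at most $m^{2/3}$ registers for which the following always
holds. Let $X$ be a set of at most $b$ live numbers that contains every number
overtaking one of its members. Let $W\subseteq X$ be non-empty, and suppose that
each member of $W$ overtakes at most $\Delta$ members of $W$. Then some
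$$O\left(\frac{|W|\log(2b/|W|)}{\log m}+(\Delta+1)\log m\right)$$
of the registers together keep all of $W$.
\end{lemma}
\begin{proof}
Before each round, choose for the next number a label in $\{1,\ldots,m+1\}$ that
no live number has. Each register is given a fixed set of labels. It is set to
$-\infty$ when the next label is in its set, and is idle otherwise. Call a set
of numbers \emph{decreasing} if no member overtakes another. If the members of
$X$ with labels in the set of a register form a decreasing set, then this
register keeps all of them.

For each integer $1\leq s\leq\log m$, take $\lceil\sqrt m\rceil$ independent
random sets, each containing every label independently with probability $s/b$.
Such a set picks out exactly a given $s$-subset of $X$ with probability at least
$(s/b)^s(1-s/b)^b\geq(s/4b)^s$. For $s=1$ this is at least $m^{-1/4}$.

Suppose that $n=|W|\geq20(\Delta+1)\log m$, and put
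$s=\lfloor\log m/(4\log(16b/n))\rfloor\geq1$. The graph of overtaking pairs in
$W$ has at most $\Delta n$ edges, so at least $n/2$ of its vertices have degree
at most $4\Delta$. Choosing among these one at a time, we find at least
$(n/4)^s/s!$ decreasing $s$-subsets of $W$. A random set with parameter $s$
picks out one of them with probability at least $(n/16b)^s\geq m^{-1/4}$.

In both cases, all $\lceil\sqrt m\rceil$ sets fail with probability at most
$\exp(-m^{1/4})$. There are only $2^{O(b\log m)}$ possibilities for the labels of
$X$, its orders by time and by value, and the subset $W$. So we can fix label
sets that succeed for all of them.

Now repeatedly remove from $W$ a decreasing subset kept by one register. Halving
a set of size $n$ takes $O(1+n\log(2b/n)/\log m)$ registers. When fewer than
$20(\Delta+1)\log m$ numbers remain, use one register for each. Summing gives
the bound.
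\qed
\end{proof}

Next we treat plays of bounded length. Suppose that there are at most $y$ rounds,
and that at most $\alpha y$ numbers are \emph{marked}, each at the moment when it
is named. Let $f(\alpha,y)$ be the least number of registers with which the
player can keep all marked numbers. The recursion below separates the sparse
and dense cells of a grid, in the spirit of~\cite{MT}.

\begin{lemma}\label{finite}
There is a constant $A$ such that $f(\alpha,y)\leq A\sqrt\alpha\,y/\log y$ for
all $y\geq2$ and $0<\alpha\leq1$.
\end{lemma}
\begin{proof}
We use induction on $y$. We have $f(\alpha,y)\leq\alpha y$: leave a register at
$-\infty$ until a marked number appears, make it idle, and pass to the next
register. So, by taking $A$ large, we may assume that $y$ is large and that
$\alpha\geq1/\log^2y$. Put
$$n=\lceil\log^3y\rceil,\quad K=n\lfloor y^{1/5}/n^2\rfloor,\quad b=nK,\quad
q=288^2/\alpha,\quad E=\sqrt\alpha\,b/\log y.$$
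Note that $y^{1/6}\leq K\leq E$. The constants hidden in $O(\cdot)$ in this
proof do not depend on $A$.

Divide the play into \emph{phases}, ending a phase after $b$ rounds or
$\lceil\alpha b\rceil$ marked numbers. There are at most $3y/b$ phases, each
with at most $2\alpha b$ marked numbers. In a phase we use at most $y^{3/4}$
working registers. We will show that at its end the marked numbers of the phase
are kept by
\begin{equation}\label{phase}
2n\,f(1/q,K)+\frac{6n}{q}f(1,K)+O(E)
\end{equation}
of them. These stay idle from then on and are replaced by fresh registers. By
induction, (\ref{phase}) is at most
$8Ab/(\sqrt q\log K)+O(E)\leq(A/6+O(1))E$. Hence the total number of registers
is at most $(A/2+O(1))\sqrt\alpha\,y/\log y$, which proves the lemma for large
$A$.

From now on we consider only the numbers of one phase. Divide it into at most
$n$ \emph{windows} of $K$ rounds, the last possibly shorter. There are four
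kinds of working registers.

\smallskip\noindent
(a) The registers of Lemma~\ref{light} with $m=y$. We will apply that lemma with
$X$ the set of all numbers of the phase.

\smallskip\noindent
(b) Put $s=\lfloor\log y/(2\log n)\rfloor=\Theta(\log y/\log\log y)$, and divide
the phase into at most $K$ blocks of $n$ rounds. Take one register for every
sequence of at most $s$ distinct rounds of one block. In a round belonging to
the sequence, set it to the largest number already named in a round that comes
earlier in the sequence, or to $-\infty$ if there is none. In other rounds it is
idle. If the sequence lists its rounds in increasing order of their numbers,
the register keeps all these numbers. So any $x$ numbers of the phase are kept
by at most $x/s+K$ registers of this kind. There are $O(K\sqrt y)$ such
registers.

\smallskip\noindent
(c) At the start of window $i$, let $\tau_{i,z}$ be the $zK$-th largest number
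so far, for $1\leq z<i$. Put $\tau_{i,0}=+\infty$ and $\tau_{i,i}=-\infty$. The
\emph{zones} of the window are the intervals $(\tau_{i,z},\tau_{i,z-1}]$ for
$1\leq z\leq i$. Take $2n$ servers of size $f(1/q,K)$. During window $i$, server
$i+z$ runs an optimal strategy afresh, with floor $\tau_{i,z}$. It treats as
marked the first $\lfloor K/q\rfloor$ numbers of the window that fall in zone
$z$. Servers without a zone are idle. Any later floor of this server is
$\tau_{i',z'}$ with $i'>i$ and $z'<z$, and so is at least $\tau_{i,z-1}$. Hence
these numbers remain kept.

\smallskip\noindent
(d) In each complete window, call every $(K/n)$-th number in increasing order a
\emph{pivot}. A \emph{schedule} chooses at most $\sqrt{\log y}$ windows and a
floor for each. A floor is $-\infty$ or a pivot of an earlier window, specified
by its window and rank. For each schedule take a server of size $f(1,K)\leq K$.
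In each chosen window it runs afresh, with the given floor and with all numbers
marked. Otherwise it is idle. There are $y^{o(1)}$ schedules.

\smallskip
Altogether there are at most $y^{3/4}$ registers. At the end of the phase retain
all servers of kind (c), which gives the first term of (\ref{phase}). Let $U$
consist of the marked numbers of the phase that are not among the first
$\lfloor K/q\rfloor$ of their window and zone. In each window, $U$ meets at most
$q$ zones. If $\alpha\leq(\log\log y)^{-2}$, then $O(E)$ registers of kind (b)
keep $U$. So assume that $\alpha>(\log\log y)^{-2}$.

Divide all numbers of the phase, in order of value, into at most $n$
\emph{bands} of at most $K$ numbers. A \emph{cell} is a non-empty set consisting
of the members of $U$ in one window and one band. We claim that, for $r\geq1$,
\begin{equation}\label{mass}
\mbox{the cells of size at most $K/r$ have total size at most $5qb/\sqrt r$.}
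\end{equation}
Call a band \emph{crowded} for a window if it contains at least $K/\sqrt r$
numbers from earlier windows. In a fixed band, the cells in question from
windows for which the band is not crowded have total size at most
$K/\sqrt r+K/r$. A zone contains at most $K$ numbers from earlier windows, so it
meets at most $\sqrt r+2$ crowded bands. Hence a fixed window has at most
$3q\sqrt r$ cells in crowded bands. Summing over bands and over windows proves
(\ref{mass}).

Let $r^*$ be the least power of 2 that is at least $(\log\log y)^9$. By
(\ref{mass}), the cells of size at most $K/r^*$ are kept by
$5qb/(s\sqrt{r^*})+K=O(E)$ registers of kind (b).

For each power of two $r<r^*$, consider the cells with size in $(K/2r,K/r]$.
There are at most $2rn$ of them. Say that one cell is greater than another if
it has both a later window and a higher band. Remove antichains of size at
least $n/(qr)$ for as long as possible. At most $2qr^2$ antichains are removed.
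By Dilworth's theorem, the rest splits into at most $n/(qr)$ chains. Cutting
these gives at most $3n/(qr)$ chains of length at most
$\lceil qr^2\rceil\leq\sqrt{\log y}$. Over all $r$ there are at most $6n/q$
chains.

For each chain retain one server of kind (d). Its schedule consists of the
windows of the chain. The floor for a cell is the largest pivot that is in an
earlier window and a lower band, or $-\infty$ if there is none. Each cell lies
above its own floor, and all but at most $K/n$ of its members are at most every
later floor. So these servers keep all numbers in the chains, with at most
$\sum_r2rK\leq2r^*K=O(E)$ exceptions. Each exception is kept by a register of
kind (b).

It remains to treat the antichains. Let $W$ be the union of the cells of an
antichain. A member of $W$ can overtake another only if they share a window or
a band, so Lemma~\ref{light} applies with $\Delta=2K$. There are
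$(\log\log y)^{O(1)}$ antichains, so the terms $O(K\log y)$ sum to $O(E)$. The
antichains for a given $r$ contain $x_r\leq b\min\{2\alpha,5q/\sqrt r\}$
numbers. By concavity, the other terms sum to at most a constant times
$$\frac{1}{\log y}\sum_rx_r\log\frac{4qr^2b}{x_r}
=O\left(\frac{\alpha b\log^2q}{\log y}\right)=O(E).$$
Here each of the $O(\log q)$ summands with $r\leq q^4$ is $O(\alpha b\log q)$,
and those with $r>q^4$ add up to $O(b(\log q)/q)$. This proves (\ref{phase}).
\qed
\end{proof}

To pass to plays of unbounded length we use the following procedure, an online
relative of shallow cuttings~\cite{Mat}.

\medskip\noindent\textbf{Construction of cuts with parameter $b$:}\\
Distinct elements of a linearly ordered set arrive one at a time. Initially there
is one \emph{cut}, at level $+\infty$. A cut is \emph{current} if all later cuts
have lower levels. The \emph{population} of a current cut consists of the
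elements that arrived after it and exceed the levels of all later cuts. When an
arrival brings a population to size $2b$, the earliest current cut with such a
population \emph{triggers} a new cut. The level of the new cut is the $b$-th
smallest member of that population. Afterwards, every population again has size
less than $2b$.

An element $u$ is \emph{closed} by the first cut made after its arrival with
level at least $u$. Until then it is \emph{open}. Its \emph{owner} is the last
cut before its arrival with level above $u$. Members of populations are open.
The owner of an open element is current and has that element in its population.
A \emph{batch} is a maximal set of elements with the same owner and the same
closing cut. Its \emph{level} is the lower of the levels of these two cuts, and
is at least every member of the batch.

\begin{lemma}\label{cuts}
At any time, let $\Lambda$ be an upward closed set of at most $m$ of the
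elements that have arrived, together with $+\infty$. At most $2m/b+1$ cuts and
$4m/b+2$ batches have their level in $\Lambda$.
\end{lemma}
\begin{proof}
Let $c'$ and $c$ be consecutive among the cuts with level in $\Lambda$. Suppose
that $c$ was triggered by $c'$ or by a later cut. Then $b$ elements above the
level of $c$, and hence in $\Lambda$, arrived between $c'$ and $c$. Otherwise
the triggering population lay above the level of $c'$, and $c$ closed $b$
elements of $\Lambda$. Each element arrives once and is closed at most once,
which gives the first bound.

A cut supplies the level of at most two batches. As a closing cut, it does so
only when the owner is the last current cut above it. As an owner, it does so
only at the moment when it ceases to be current.
\qed
\end{proof}

\begin{lemma}\label{heavy}
For large $m$, there is a strategy with $O(m/\log m)$ registers in the game of
width $m$ that always keeps every number that overtakes at least $3\sqrt m$
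currently live numbers.
\end{lemma}
\begin{proof}
Put $K=\lceil\sqrt m\rceil$ and $b=\lceil m^{1/5}\rceil$. Some numbers will be
called \emph{markers}. Whenever $2K+1$ live numbers that are consecutive in value
include no marker, make the middle one a marker. There are then always
$O(\sqrt m)$ live markers. Let $\mu(u)$ be the largest marker below $u$ when $u$
is named, if there is one. If $u$ overtakes $2K+1$ currently live numbers, then
$\mu(u)$ exists and is live. So it suffices to keep the set $\Lambda$ of numbers
$u$ for which $\mu(u)$ is live.

For each live marker $\mu$, start a server when $\mu$ becomes a marker, and
another after each later round whose number exceeds $\mu$. Such a server ignores
numbers below $\mu$, keeps the next $2b$ numbers above $\mu$, and then becomes
idle. By Lemma~\ref{finite} it needs $O(b/\log b)$ registers. Call it
\emph{recent} if at most $2b$ numbers above $\mu$ have been named since its
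start. For each live marker we retain the first server and the recent ones.
This takes $O(\sqrt m\,b^2)$ registers. All other servers are freed for reuse,
unless they are reserved as described below.

Order the numbers $u$ for which $\mu(u)$ exists by $\mu(u)$, breaking ties so
that later numbers are higher. Construct cuts with parameter $b$ for this
order. In this order $\Lambda$ is upward closed, and $|\Lambda|\leq m$.

Let $c$ be a current cut, and let $X\neq\emptyset$ be the part of its population
in $\Lambda$, so that $|X|\leq2b$. We claim that $X$ is kept by first servers
and at most two recent servers. Let $u_0$ be the lowest member of $X$ in the new
order, and put $\mu_0=\mu(u_0)$. Every number above $\mu_0$ named from $u_0$
onwards is in $X$. So one recent server of $\mu_0$ keeps all $u\in X$ with
$\mu(u)=\mu_0$. Now let $\mu>\mu_0$ be a marker. Every number above $\mu$ named
after both $c$ and the creation of $\mu$ is in $X$. If $\mu$ was created after
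$c$, its first server keeps these numbers. Among the markers $\mu>\mu_0$ created
before $c$, the least has a recent server that keeps these numbers for all of
them. This proves the claim.

Thus the open members of $\Lambda$ are kept. When a batch is closed, apply the
claim to its owner just before the closing cut. Reserve the two recent servers
for as long as the level of the batch is in $\Lambda$. Then the closed members
of $\Lambda$ are kept as well. By Lemma~\ref{cuts}, the reserved servers use
$O(m/b)\cdot O(b/\log b)=O(m/\log m)$ registers.
\qed
\end{proof}

\begin{lemma}\label{game}
In the game of width $m\geq2$, the player can keep all live numbers with
$O(m/\log m)$ registers.
\end{lemma}
\begin{proof}
We may assume that $m$ is large. Put $b=\lfloor m^{1/5}/2\rfloor$, and construct
cuts with parameter $b$ for the usual order. Regard $+\infty$ as live. The player
simulates the following \emph{virtual} registers. She runs the strategy of
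Lemma~\ref{light}, with $2b$ in place of $b$. For every cut with a live level,
she also runs a copy of the strategy of Lemma~\ref{heavy} with width $2b$,
started at that cut. When a level ceases to be live, the registers of its copy
are reused. By Lemma~\ref{cuts}, there are $O(m/\log m)$ virtual registers.

Let $X$ be the live part of the population of a current cut with a live level.
It consists of the $|X|\leq2b$ largest numbers named since that cut. The members
that overtake at least $3\sqrt{2b}$ members of $X$ are kept by the copy belonging
to the cut. Lemma~\ref{light} applies to the others. So $X$ is kept by
$O(b/\log m)$ virtual registers. In particular, every live open number is kept
by a virtual register. When a batch with live level $h$ is closed, choose
$O(b/\log m)$ virtual registers that keep its live members, and say that each of
them is \emph{saved at level $h$}.

To each virtual register $j$ attach one permanent real register. At each save of
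$j$ attach one more, which is freed when the level of that save ceases to be
live. By Lemma~\ref{cuts}, $O(m/\log m)$ real registers are in use at any time.
A real register attached to $j$ is set to the maximum of the value of $j$ and
the levels of all saves of $j$ made after it was attached.

Let $u$ be live. Some virtual register $j$ has kept $u$ until now, or until a
save of $j$ at a level at least $u$. Consider the last save of $j$ at a level
above $u$ that was made before $u$ was named. Take the real register attached at
that save, or the permanent one if there was no such save. It is still attached.
In the round of $u$ its value was less than $u$. Since then its value has been at
least that of $j$, and at least $u$ after any save at a level at least $u$.
Hence it keeps $u$.
\qed
\end{proof}

\subsection{An upper bound in terms of $\omega$ alone}
\begin{theorem}\label{upw}
A leaf power with clique number at most $\omega$ has boxicity
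$O(\omega/\log\omega)$.
\end{theorem}
\begin{proof}
We may assume that $\omega$ is large. Put $z=\lceil L^2\rceil$ and
$m=\lfloor\omega/z\rfloor+1$. As a node moves down $P(u)$, the set of older
vertices whose spines contain it can only shrink. Let $\sigma(u)$ be the first
node of $P(u)$ at which this set has size less than $z$. Call a task $(u,x)$ with
fork $h$ \emph{early} if $h\prec\sigma(u)$, and \emph{late} otherwise.

Suppose that an early task $(u,x)$ spans $y$. Its fork lies on the spines of at
least $z$ older vertices $v$, and each satisfies $d(v,y)\leq d(u,y)\leq k$. Since
a spine meets at most two clusters, Lemma~\ref{reuse} applies to the early tasks
with $M=2\omega/z$. Taking $p=2$, we serve them with $O(\omega/L)$ switchings.

For the late tasks, colour the vertices from oldest to youngest with $2z$
colours. For $u$, forbid the colours of the older vertices whose spines contain
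$\sigma(u)$. More than $z$ colours remain. Choose one that appears on at most
$\omega/z$ older vertices whose balls contain $t(u)$. If several balls share a
node and $u$ is the youngest of their vertices, then all of them contain $t(u)$.
So each node lies in at most $m$ balls of one colour. It now suffices to serve
the late tasks of one colour with $O(m/\log m)$ switchings. Fix a colour, and let
all vertices of other colours be off.

Let $u\neq v$ have this colour, with $\sigma(v)\preceq\sigma(u)$. If $u$ were
older, then $t(u)\preceq t(v)\preceq\sigma(v)\preceq\sigma(u)$, so
$\sigma(v)\in P(u)$, which the colouring forbids. Hence $v$ is older, and
$\sigma(u)\notin P(v)$. Choose numbers $\varepsilon(v)\in(0,1)$ that strictly
decrease from oldest to youngest, and put
$$\xi(v,y)=2|v\wedge y|-|t(v)|+\varepsilon(v),\qquad\mbox{so that}\qquad
d(v,y)=k+|y|-\lfloor\xi(v,y)\rfloor.$$
For $u,v$ as above, $\xi(v,y)$ is the same for all $y\in T_{\sigma(u)}$.

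Fix the strategy of Lemma~\ref{game}. To define the switchings at $u$, list from
the top down the vertices $v$ of our colour with $\sigma(v)\prec\sigma(u)$. Let
the opponent name the numbers $\xi(v,\sigma(u))$ in this order, and let
$\theta_j(u)$ be the value of register $j$ in the next round. Define
$\gamma_j(u)$ to be the first node $y$ of $P(u)$ with $\sigma(u)\preceq y$ and
$\xi(u,y)>\theta_j(u)$. If there is none, let $u$ be off.

Let $(u,x)$ be a late task of our colour, with fork $h$. Consider the play in
which the opponent names $\xi(v,x)$ for all $v$ of our colour with
$\sigma(v)\prec x$, from the top down. In the round of $v$, the registers have
the values $\theta_j(v)$. If $\xi(v,x)\geq\xi(u,x)$, then $d(v,x)\leq k+1$. In
that case the parent of $x$ is in $B(v)$, since either it lies on $P(v)$ or it is
closer to $v$ than $x$ is. There are at most $m$ such $v$. So $\xi(u,x)$ is live
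at the end of the play, and some register $j$ keeps it.

We have $\theta_j(u)<\xi(u,x)=\xi(u,h)$, so $\gamma_j(u)\preceq h$. Suppose that
$w$ blocks the task in the $j$-th switching, and write $y=\gamma_j(w)$. By
(\ref{block}), $w$ is not off and $\sigma(w)\preceq y\prec x$. So $w$ takes part
in the play after $u$. Its number overtakes that of $u$, because $x\in B(w)$.
Therefore
$$\xi(w,y)>\theta_j(w)\geq\xi(u,x)=\xi(u,y).$$
Since $\varepsilon(w)<\varepsilon(u)$, this gives $d(w,y)<d(u,y)$, a
contradiction.

In total we have used $O(\omega/L)+2z\cdot O(m/\log m)=O(\omega/L)$ switchings,
and Lemma~\ref{switch} applies.
\qed
\end{proof}

\subsection{Tightness of the bounds}
The extremal examples of~\cite{CFM} come from subdivided stars. We use several
levels of such stars, with decreasing edge lengths.

\medskip\noindent\textbf{Construction of $H(m,R,\ell)$:}\\
Let $m,R,\ell$ be positive integers, and put $Q=2^R$ and $N=mR$. Take the
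complete $Q$-ary tree of depth $m$, and call its edges \emph{links}. Replace each
link of level $i$, for $1\leq i\leq m$, by a path of length
$e_i=N2^{\lfloor(m-i)/\ell\rfloor}$. Attach a \emph{tail}, which is a path of
length $N$, below each leaf. A \emph{branch} is a path from the root to the end
of a tail. Let $\eta(y)$ be the distance from a node $y$ down to the end of a
tail. If $\nu\nu'$ is a link of level $i$ with upper end $\nu$, then
\begin{equation}\label{height}
\eta(\nu)\leq N+2\ell e_i\leq3\ell e_i.
\end{equation}
To this link associate $R$ balls, one for each \emph{index} $\rho$ with
$(i-1)R<\rho\leq iR$. The ball of index $\rho$ has centre $\nu'$ and radius
$e_i+\eta(\nu)-\rho$. Also take each node with $\eta<N$ as a ball of radius 0,
called a \emph{probe}. The graph $H(m,R,\ell)$ is the intersection graph of all
these balls.

A ball of the link $\nu\nu'$ is \emph{relevant} to a branch if $\nu$ is on the
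branch, and \emph{chosen} if $\nu'$ is on it too. A chosen ball contains the
whole tail of the branch. A relevant ball of index $\rho$ that is not chosen
contains exactly the nodes of this tail with $\eta\geq\rho$.

\begin{lemma}\label{params}
The graph $H(m,R,\ell)$ has clique number at most $mQ^2+Q^{8\ell}$. It is a
$k$-leaf power for every $k\geq20\ell mR\,2^{m/\ell}$.
\end{lemma}
\begin{proof}
By (\ref{height}), all radii are less than $5\ell e_1\leq k/4$. Double all edge
lengths. For each ball of radius $r$, attach at its centre a path of length
$\lfloor k/2\rfloor-2r>0$. The ends of two such paths are within distance $k$
exactly when the original balls meet. This gives a $k$-leaf root.

By the Helly property of subtrees, it remains to count the balls that contain a
node $y$. Fix a branch through $y$. There are $mRQ$ relevant balls, and at most
one probe contains $y$. These number at most $mQ^2$.

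Suppose that $y$ lies in a ball of a link $\nu\nu'$ with $\nu$ off the branch.
Let $a$ be the last ancestor of $\nu$ on the branch, and let $e$ be the length
of the links just below $a$. Then $d(\nu,a)+d(a,y)\leq\eta(\nu)$. By
(\ref{height}), $\nu$ is at most $3\ell$ links below $a$. So each $a$ accounts
for at most $RQ^{3\ell+2}$ balls. Moreover,
$|\eta(y)-\eta(a)|=d(a,y)\leq\eta(a)-2e$, so $2e\leq\eta(y)\leq6\ell e$. This
leaves at most $3\ell$ values of $e$, and hence at most
$3\ell^2\leq Q^{2\ell}$ choices of $a$. The number of these balls is therefore at
most $RQ^{5\ell+2}\leq Q^{8\ell}$.
\qed
\end{proof}

\begin{lemma}\label{lower}
$\boxi(H(m,R,\ell))\geq mR/(6\log(4m+2))$.
\end{lemma}
\begin{proof}
Take a representation by $d$-boxes and put $D=2d$. Let
$\pi_1(u),\ldots,\pi_D(u)$ be the right endpoints and the negated left endpoints
of the box of $u$. If a probe is not adjacent to $u$, then their boxes are
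separated in some coordinate. So there is a $j$ with $\pi_j(u)<\pi_j(w)$ for all
neighbours $w$ of the probe.

Fix a branch. Let $\mu_j(\rho)$ be the minimum of $\pi_j$ over the relevant balls
of index at most $\rho$, with $\mu_j(0)=+\infty$. Let $\tau_j$ be the minimum of
$\pi_j$ over the chosen balls, and let $\rho_j$ be the least $\rho$ with
$\mu_j(\rho)\leq\tau_j$. We claim that a relevant ball $u$ of index
$\rho\notin\{\rho_1,\ldots,\rho_D\}$ is not chosen if and only if
\begin{equation}\label{decode}
\rho_j<\rho\quad\mbox{and}\quad\pi_j(u)<\mu_j(\rho-1)\quad\mbox{for some }j.
\end{equation}
If $u$ is chosen and $\rho_j<\rho$, then
$\pi_j(u)\geq\tau_j\geq\mu_j(\rho-1)$, so (\ref{decode}) fails. Suppose that $u$
is not chosen. The probe on the branch with $\eta=\rho-1$ misses $u$, but lies in
all chosen balls and in all relevant balls of smaller index. So
$\pi_j(u)<\min\{\tau_j,\mu_j(\rho-1)\}$ for some $j$. Then $\rho_j\leq\rho$, and
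hence $\rho_j<\rho$. This proves the claim.

We now encode the branch. Choose a residue modulo $R$ that is taken by at most
$D/R$ of the $\rho_j$. Each level has one index with this residue; call these
$m$ indices \emph{special}. Record the residue. For each $j$, record how $\rho_j$
compares with the special indices, for which there are at most $2m+1$
possibilities. Finally, record the link taken at each of the at most $D/R$ levels
whose special index is some $\rho_j$.

These data determine the branch level by level. Indeed, if $\rho$ is the special
index of level $i$, then $\mu_j(\rho-1)$ depends only on the first $i-1$ links.
So the $i$-th link is either recorded or identified by (\ref{decode}). Therefore
$$2^{mR}=Q^m\leq R(2m+1)^DQ^{D/R}=R(4m+2)^D.$$
Since $\log R\leq2R/3$, the lemma follows.
\qed
\end{proof}

\begin{theorem}\label{main}
For all $k,\omega\geq2$, with $g=\log(4+k/\log\omega)$,
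$$\beta(k,\omega)=\Theta\left(\min\left\{k,\ \frac{\omega}{\log\omega},\
\frac{g}{\log g}\log\omega\right\}\right).$$
\end{theorem}
\begin{proof}
The first two upper bounds are Lemma~\ref{cfm} and Theorem~\ref{upw}. If
$g\leq\omega$, then $g\leq gL/\log g$, and Theorem~\ref{upk} gives the third. If
$g>\omega$, the third term is $\Omega(\omega)$, so that bound follows from the
second.

For the lower bound we may assume that $k$ and $\omega$ are large, since
otherwise the minimum is bounded and $\beta(k,\omega)\geq1$. In each case below,
Lemma~\ref{params} shows that $H(m,R,\ell)$ is a $k$-leaf power with clique
number at most $\omega$. We use the identity $k=L(2^g-4)$.

\emph{Case 1: $g<6$.} Here $k<60L$. Take $m=\ell=1$ and
$R=\lfloor\min\{k/40,L/10\}\rfloor$. Then $40R\leq k$, and the clique number is
at most $\omega^{0.2}+\omega^{0.8}$. Lemma~\ref{lower} gives boxicity
$\Omega(k)$.

\emph{Case 2: $6\leq g\leq\sqrt\omega$.} Take $\ell=1$, $R=\lfloor L/10\rfloor$
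and $m=\lfloor g/2\rfloor$. Then $20mR2^m\leq Lg2^{g/2}\leq k$, and the clique
number is at most $\omega^{0.7}+\omega^{0.8}$. Lemma~\ref{lower} gives boxicity
$\Omega(gL/\log g)$.

\emph{Case 3: $g>\sqrt\omega$.} Take $R=1$, $\ell=\lfloor L/10\rfloor$ and
$m=\lfloor\min\{\omega/8,g\ell/2\}\rfloor$. Then
$20\ell m2^{m/\ell}\leq Lg^22^{g/2}\leq k$, and the clique number is at most
$\omega/2+\omega^{0.8}$. Lemma~\ref{lower} gives boxicity
$\Omega(m/L)=\Omega(\min\{\omega/L,g\})$. This suffices, because
$gL/\log g\leq2g$ in this case.
\qed
\end{proof}

\begin{corollary}
The maximum boxicity of a leaf power with clique number at most $\omega$ is
$\Theta(\omega/\log\omega)$.
\end{corollary}
\begin{proof}
Let $k$ tend to infinity in Theorem~\ref{main}.
\qed
\end{proof}

\begin{corollary}
$\beta(k,\omega)=\Omega(k)$ if and only if $\omega=2^{\Omega(k)}$.
\end{corollary}
\begin{proof}
If $L=\Omega(k)$, then all three terms in Theorem~\ref{main} are $\Omega(k)$.
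Conversely, if $\beta(k,\omega)=\Omega(k)$, then the third term gives
$2^g-4=k/L=O(g)$. So $g$ is bounded and $L=\Omega(k)$.
\qed
\end{proof}

\end{document}
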